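\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pain}[1]{\mathrm{P}_{\mathrm{#1}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

{\noindent\Large\bf On the Continuous Limits of the Discrete Painlev\'e Equation for the $q$-Laguerre Weight}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hu, Dzhamay, and Chen proved that the recurrence coefficients for a deformed $q$-Laguerre weight are governed by the product of $q$-$\Pain{III}$ and $q$-$\Pain{IV}$ on the $A_5^{(1)}$ Sakai surfaces, and asked whether this equation has a continuous limit. We find all differential Painlev\'e equations that can be reached from it by degenerating the surfaces. They are $\Pain{I}$, $\Pain{II}$, $\Pain{III}(D_7)$, and $\Pain{III}(D_8)$, so the standard limits of both factors are lost. We also prove that every non-trivial translation on this family has a limit to $\Pain{I}$, that the orthogonal polynomials solve each of the two factors separately, and that the solution they define converges to an explicit $\Pain{III}(D_7)$ transcendent.
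\end{abstract}

\section{Introduction}

Semi-classical orthogonal polynomials are one of the main sources of discrete Painlev\'e equations, see \cite{VA}. In applications to random matrices the degree is large, and one then needs the differential equation that emerges when the discrete step tends to zero. Discrete Painlev\'e equations were originally named after such continuous limits, although one equation may have several of them \cite{GRW}.

In Sakai's geometric theory \cite{Sak}, a discrete Painlev\'e equation is a translation in the symmetry group of a family of rational surfaces. One family can carry infinitely many non-conjugate translations, and \cite{DFS20,DFS26} explain how to determine which of them a given recurrence represents. Sakai's degeneration scheme relates families of surfaces, so it does not say which limits are available to a particular translation. We settle this question for the translation that comes from the Chen--Griffin weight \cite{CG}
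\begin{equation}\label{eq:weight}
w(z)=\frac{z^{\alpha}}{((q-1)z;q)_\infty\,((q-1)t/z;q)_\infty},\qquad z>0,\quad t\ge0,\quad \alpha>-1,\quad 0<q<1,
\end{equation}
where $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$.

Let $P_n$ be the monic orthogonal polynomials for this weight and $h_n$ their squared norms. By \cite{CG}, the coefficients of their three-term recurrence relation are rational functions of
\[
R_n=\frac1{h_n}\int_0^\infty P_n(z)P_n(z/q)\,w(z)\frac{dz}{z},\qquad
r_n=\frac1{h_{n-1}}\int_0^\infty P_n(z)P_{n-1}(z/q)\,w(z)\frac{dz}{z},\qquad r_0=0.
\]

\begin{theorem}[{\cite[Theorem 1.4]{CG}}]
Put $Q=q^\alpha$, $T=(1-q)^2t/q$, $x_n=q^{n}Q(1-q)/R_n$, and $y_n=q^n(1-r_n)$. Then
\begin{equation}\label{eq:rec}
\left\{\begin{aligned}
(x_ny_n-1)(x_{n-1}y_n-1)&=q^{2n}Q\,\frac{(y_n-1)(Ty_n-1)}{q^n-y_n},\\
(x_ny_n-1)(x_ny_{n+1}-1)&=-q^{2n+1}Q\,\frac{(x_n-1)(x_n-T)}{x_n}.
\end{aligned}\right.
\end{equation}
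\end{theorem}

The $A_5^{(1)}$ family has two standard equations. They are $\psi=[000\overline11]$, called $q$-$\Pain{IV}$ after its limit to $\Pain{IV}$, and $\phi=[01\overline100]$, called $q$-$\Pain{III}$ after its limit to $\Pain{III}(D_6)$. The notation is recalled in Section~\ref{sec:surf}.

\begin{theorem}[{\cite[Theorem 2]{HDC}}]\label{thm:HDC}
The mapping $\varphi:(x_n,y_n)\mapsto(x_{n+1},y_{n+1})$ is the translation $[01\overline1\overline11]=\psi\circ\phi$ on the $A_5^{(1)}$ family.
\end{theorem}

Whether $\varphi$ has a good continuous limit was left open in \cite[Remark 3]{HDC}, and we know of no later answer. By a continuous limit we mean one in which the surfaces degenerate to the Sakai surfaces of a differential Painlev\'e equation while the mapping turns into its flow (Definition~\ref{def:limit}). This is more than a formal limit of the formulas: we show that it forces convergence on the whole space of initial conditions, poles included. Our main result is the complete list of such limits.

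\begin{theorem}\label{thm:main}
The mapping $\varphi$ has continuous limits to $\Pain{I}$, $\Pain{II}$, $\Pain{III}(D_7)$, and $\Pain{III}(D_8)$, with arbitrary values of the parameter in $\Pain{II}$ and $\Pain{III}(D_7)$. Neither $\varphi$ nor any of its iterates has a continuous limit to $\Pain{III}(D_6)$, $\Pain{IV}$, $\Pain{V}$, or $\Pain{VI}$, for any values of their parameters.
\end{theorem}

A large part of the argument applies to all equations on this family.

\begin{theorem}\label{thm:all}
Every non-trivial translation on the $A_5^{(1)}$ family has a continuous limit to $\Pain{I}$, and none has a limit to $\Pain{V}$ or $\Pain{VI}$. Only powers of $\psi$ can have a limit to $\Pain{IV}$, and only conjugates of powers of $\phi$ can have a limit to $\Pain{III}(D_6)$.
\end{theorem}

Theorems~\ref{thm:HDC} and \ref{thm:main} concern the equation. The next one shows that the factorization and the $D_7$ limit are both realized by the polynomials. For $\nu>-1$ let $\{z_j\}$ be the Bessel determinantal process on $(0,\infty)$ with the kernel $K_\nu$ below, and put
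\[
K_\nu(z,z')=\int_0^1J_\nu(2\sqrt{rz})J_\nu(2\sqrt{rz'})\,dr,\qquad
F_\nu(s)=\mathbb E\exp\Big(-s\sum_j\frac1{z_j}\Big),\qquad [a]=\frac{1-q^a}{1-q}.
\]

\begin{theorem}\label{thm:poly}
Let $\alpha>0$ and $t>0$.
\begin{enumerate}[(i)]
\item On the pair $(x_n,1-x_ny_n)$, the shift $(n,\alpha)\mapsto(n,\alpha+1)$ acts as $\psi$, and the shift $(n,\alpha+1)\mapsto(n+1,\alpha)$ acts as $\phi$.
\item Let $n\to\infty$ and $q\to1^-$, at arbitrary relative rates, and let $t[n]\to s>0$. Then
\[
\frac{x_n}{1-q}\to u(s),\qquad \frac{y_n}{[n]}\to\frac1{u(s)},\qquad\text{where}\quad
u(s)=\frac{\alpha F_\alpha(s)^2}{F_{\alpha-1}(s)F_{\alpha+1}(s)}.
\]
The function $u$ solves the $\Pain{III}(D_7)$ equation
\begin{equation}\label{eq:D7}
u''=\frac{(u')^2}{u}-\frac{u'}{s}+\frac{u^3-\alpha u^2}{s^2}-\frac2s .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Determinant solutions of $\psi$ and $\phi$ of hypergeometric type are known \cite{KNY01,Nak}, and part (i) shows that the weight \eqref{eq:weight} produces a solution of this kind. At $q=1$ the weight is $z^\alpha e^{-z-t/z}$. For that weight, $\Pain{III}$ at the hard edge was found in \cite{XDZ,CC}, and the relation of $F_\nu$ to $\Pain{III}$ was established in \cite{ABGS}. Part (ii) extends this picture to the $q$-deformed weight, with $q^n$ allowed to tend to any point of $[0,1]$.
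\end{remark}

Section~\ref{sec:surf} describes the surfaces and the mappings. In Section~\ref{sec:deg} we derive an obstruction to continuous limits, construct the four limits, and prove Theorems~\ref{thm:main} and \ref{thm:all}. Theorem~\ref{thm:poly} is proved in Section~\ref{sec:poly}, which is followed by a short conclusion.

\section{The $q$-Laguerre Dynamic on the $A_5^{(1)}$ Surfaces}\label{sec:surf}

We recall the geometric data from \cite{Sak,KNY17,HDC}, in coordinates adapted to the recurrence.

\subsection{The Point Configuration}

Replace $q^n$ by a variable $\xi$, let $\bb=(q,\xi,Q,T)\in(\mathbb C^*)^4$, and put
\[
f=1-xy,\qquad \kappa=q\xi^2Q .
\]
In the coordinates $(x,f)$, the surface $\X_\bb$ of \cite[Section 3.1]{HDC} is the blowup of $\mathbb P^1\times\mathbb P^1$ at the eight points
\begin{equation}\label{eq:points}
(1,0),\quad (T,0),\quad (0,1),\quad (\infty,\xi Q),\quad
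(\infty,\infty)\leftarrow(f/x=-\xi),\quad (0,\infty)\leftarrow(xf=-\kappa T).
\end{equation}
If $T=1$, the second point is infinitely near to the first along $f=0$. This is the (a)-model of \cite[8.2.7]{KNY17}, with the symplectic form $\omega=dx\wedge df/(xf)$. The polar divisor of $\omega$ has class $\delta=-\mathcal K$ and six components $\delta_0,\dots,\delta_5$. Their orthogonal complement in $\operatorname{Pic}(\X_\bb)$ is spanned by the roots $\alpha_0,\dots,\alpha_4$ of type $(A_2+A_1)^{(1)}$, where $\alpha_0+\alpha_1+\alpha_2=\alpha_3+\alpha_4=\delta$. In the labeling of \cite[Section 3.2]{HDC} the root variables are
\begin{equation}\label{eq:rootvars}
a_0=T,\quad a_1=\frac1{\xi T},\quad a_2=q\xi;\qquad a_3=q\xi Q,\quad a_4=\frac1{\xi Q}.
\end{equation}

\subsection{The Translations}

A translation $\tau=[\lambda_0\lambda_1\lambda_2\lambda_3\lambda_4]$ is given by integers with $\lambda_0+\lambda_1+\lambda_2=\lambda_3+\lambda_4=0$, and $\overline1$ stands for $-1$. It sends $a_i$ to $q^{-\lambda_i}a_i$ and acts on the symmetry lattice by
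\[
\tau_*(\gamma)=\gamma+\lambda(\gamma)\delta,\qquad\text{where $\lambda$ is linear and } \lambda(\alpha_i)=\lambda_i .
\]
By \eqref{eq:rec}, the mapping $\varphi:(x,f;\xi)\mapsto(\bar x,\bar f;q\xi)$ is
\begin{equation}\label{eq:varphi}
f\tilde f=\kappa\frac{(1-x)(x-T)}{x},\qquad x\bar y=1-\tilde f,\qquad
\tilde f\bar f=q\kappa\frac{(\bar y-1)(1-T\bar y)}{\bar y-q\xi},\qquad \bar x\bar y=1-\bar f .
\end{equation}
The mapping $\psi:(x,f;Q)\mapsto(\tilde x,\tilde f;qQ)$ has the same $\tilde f$, and
\begin{equation}\label{eq:psi}
x\tilde x=q\xi QT\,\frac{\tilde f-1}{\tilde f-q\xi Q}.
\end{equation}
In the variables $(f/Q,x/Q)$ this is \cite[(8.11)]{KNY17}.

Each element of the symmetry group gives isomorphisms of surfaces that depend holomorphically on $\bb$ and induce the prescribed map of Picard lattices, as long as the root variables of finitely many roots differ from $1$ \cite{Sak}. These are the roots in which one reflects when the element is written in the generators. For $\varphi=\sigma_1\sigma_0w_3w_0w_2$, as it is written in \cite{HDC}, the condition is
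\begin{equation}\label{eq:walls}
q\xi\ne1,\qquad q\xi T\neq1,\qquad q\xi Q\ne1 .
\end{equation}

\section{The Degeneration Procedure}\label{sec:deg}

The argument has an algebraic part and a geometric part. In Section~\ref{sub:obs} we show that a translation must fix the symmetry lattice of any equation to which it degenerates. In Sections~\ref{sub:D}--\ref{sub:E8} we construct the limits of $\varphi$ that this condition allows, by making base points collide.

\subsection{Defining the Limit and Finding the Obstruction on the Picard Lattice}\label{sub:obs}

Let $\mathrm P$ be a differential Painlev\'e equation with fixed parameters and independent variable $s$. We use the following facts from \cite{Oka,Sak}. The Sakai surface $\Y_s$ of $\mathrm P$ is a rational surface whose anti-canonical class $\delta$ is nef and contains a unique effective divisor $D$. The equation is a regular vector field $v$ on the union of the spaces of initial conditions $\Y_s\setminus D$. Let $\Lambda\subset\operatorname{Pic}(\Y_s)$ be the orthogonal complement of the components of $D$. Integration of the symplectic form gives the period map $\chi:\Lambda\simeq H_2(\Y_s\setminus D)\to\mathbb C$, and $\chi(\delta)\ne0$. With the sign of the intersection form reversed, $\Lambda/\mathbb Z\delta$ is as follows.
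\[
\begin{array}{c|cccccccc}
\mathrm P&\Pain{VI}&\Pain{V}&\Pain{IV}&\Pain{III}(D_6)&\Pain{III}(D_7)&\Pain{II}&\Pain{III}(D_8)&\Pain{I}\\ \hline
\rule{0pt}{12pt}D&D_4^{(1)}&D_5^{(1)}&E_6^{(1)}&D_6^{(1)}&D_7^{(1)}&E_7^{(1)}&D_8^{(1)}&E_8^{(1)}\\
\Lambda/\mathbb Z\delta&D_4&A_3&A_2&A_1+A_1&\langle4\rangle&A_1&0&0
\end{array}
\]

\begin{definition}\label{def:limit}
A continuous limit of a translation $\tau$ to $\mathrm P$ consists of a smooth proper holomorphic family $\Z$ of surfaces $\Z_{s,\ep}$, with $s$ in a disc and $\ep$ near $0$, and a step $h=\ep^mh_0(s,\ep)$, with $m\geq1$ and $h_0$ holomorphic and nowhere zero, such that:
\begin{enumerate}[(a)]
\item $\Z_{s,0}=\Y_s$, and over $\ep\ne0$ the family is the pullback of $\{\X_\bb\}$ by a holomorphic map $\bb(s,\ep)$;
\item for $\ep\ne0$ the translation sends $\bb(s,\ep)$ to $\bb(s+h,\ep)$ and gives a holomorphic family of isomorphisms $\Z_{s,\ep}\to\Z_{s+h,\ep}$ inducing $\tau_*$;
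\item $\tau$ is meromorphic on $\Z$, and near a generic point of each $\Y_s$ it is holomorphic, with
\begin{equation}\label{eq:exp}
\tau=\mathrm{id}+h\,v+O(\ep h).
\end{equation}
\end{enumerate}
\end{definition}

The base is contractible, so we identify the Picard lattices of all fibers. The next Lemma adapts the classical method of specializing an isomorphism to the central fiber \cite{MM,BR}.

\begin{lemma}\label{lem:reg}
Assume (a)--(c), but allow $\Y_s$ to be any rational surface with $\delta$ nef, and $v$ to be any vector field. Fix $\Y=\Y_s$ and a very ample class $L$ on it with $H^1(\Y,L)=0$. Then $\tau^*L-L$ is the class of an effective divisor $N$ on $\Y$ whose components are orthogonal to $\delta$. Near every point of $\Y\setminus N$ the map $\tau$ and the field $v$ are holomorphic, and \eqref{eq:exp} holds.
\end{lemma}

\begin{proof}
Since $H^2(\Y,\mathcal O)=H^1(\Y,L)=0$, the bundle $L$ and a basis $e_0,\dots,e_k$ of its sections extend to a neighborhood of $\Y$ in $\Z$, and they embed the nearby fibers. Let $M$ be the least common polar divisor of the meromorphic functions $\Phi_i=\tau^*(e_i/e_0)$. By (b), the class of $M$ on the fibers is $\tau^*L$. By (c), $M$ does not contain $\Y$, and $\Phi_i|_\Y=e_i/e_0$.

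Put $N=M|_\Y-\operatorname{div}e_0$. Viewed as a section of $\mathcal O(M)$, the function $\Phi_i$ vanishes on $\Y$ along the effective divisor $N+\operatorname{div}e_i$. The $e_i$ have no common zeros. Hence $N$ is effective, and the sections $\Phi_i$ have no common zeros on $\Y\setminus N$. So $\tau$ is holomorphic near this set. Since $\tau^*$ is an isometry fixing $\delta$, we have $N\bullet\delta=0$, and since $\delta$ is nef, the same holds for each component of $N$.

Finally, let $z$ be a local coordinate on $\Z$ at a point of $\Y\setminus N$. The holomorphic function $z\circ\tau-z$ is divisible by $\ep^m$ near generic points of $\Y$, hence on the whole chart. The value of $(z\circ\tau-z)/h$ at $\ep=0$ is therefore a holomorphic extension of $v(z)$.
\end{proof}

\begin{lemma}\label{lem:obs}
If $\tau$ has a continuous limit to $\mathrm P$, then $\Lambda\subset\operatorname{Span}_{\mathbb Z}\{\alpha_i\}$ and $\lambda$ vanishes on $\Lambda$. Moreover, \eqref{eq:exp} holds near every point of $\Y_s\setminus D$.
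\end{lemma}

\begin{proof}
By semicontinuity, each class $\delta_i$ is effective on $\Y_s$. These classes add up to $\delta$, so by the uniqueness of $D$ they are combinations of its components. Thus $\Lambda$ is orthogonal to all $\delta_i$, which gives the inclusion.

Let $N$ and $N'$ be the divisors that Lemma~\ref{lem:reg} gives for $\tau$ and $\tau^{-1}$, with the same $L$. For $\gamma\in\Lambda$,
\begin{equation}\label{eq:N}
N\bullet\gamma=L\bullet(\tau_*\gamma-\gamma)=\lambda(\gamma)\,L\bullet\delta=-N'\bullet\gamma .
\end{equation}
An irreducible curve orthogonal to $\delta=[D]$ is either a component of $D$ or disjoint from $D$. So $N+N'=A+B$, where $A$ and $B$ are effective, $A$ is supported on $D$, and $B$ is disjoint from $D$. Then $[B]\in\Lambda$, and \eqref{eq:N} gives $B\bullet B=(N+N')\bullet B=0$. As $\Lambda/\mathbb Z\delta$ is definite, $[B]=k\delta$ for some $k$. A holomorphic two-form has zero integral over a curve, so $k\chi(\delta)=0$. Hence $k=0$ and $B=0$.

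Thus $N$ is supported on $D$, which proves the last claim. It also gives $N\bullet\gamma=0$, and since $L\bullet\delta>0$, we get $\lambda(\gamma)=0$ from \eqref{eq:N}.
\end{proof}

\begin{remark}
For $\varphi$ the kernel of $\lambda$ modulo $\delta$ is spanned by $\alpha_0$ and $\alpha_3-\alpha_2$. These vectors have squared lengths $2$ and $4$, and their root variables are $T$ and $Q$. Accordingly, $T$ will give the parameter of $\Pain{II}$, and $Q$ will give the parameter of $\Pain{III}(D_7)$.
\end{remark}

All our families $\Z$ are built in the same way. Take a curve $\eta=G(\zeta)$ in local coordinates, and values $\zeta_1,\dots,\zeta_k$, all holomorphic in $(s,\ep)$. Blow up, one after another, the points $\zeta=\zeta_i$ on the proper transforms of the curve. Each center is a section, so the family is smooth. Where $j$ of the values coincide, the fiber has a \emph{cascade of length $j$} of infinitely near points along the curve. To verify (a) it is therefore enough to place the colliding base points on such curves. Condition \eqref{eq:walls}, which is needed for (b), will hold for small $\ep$ in every case. All mappings are rational with coefficients meromorphic in $(s,\ep)$, so for (c) we only need the expansion \eqref{eq:exp}.

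\subsection{Degenerating to the $D_7^{(1)}$ and $D_8^{(1)}$ Surfaces}\label{sub:D}

\begin{lemma}\label{lem:D}
Fix $T_0\ne0$ and put $q=e^{-\ep}$, $f=f_0(1+\ep p)$, and $s=T_0(1-f_0)$, where $s\neq0,T_0$.
\begin{enumerate}[(i)]
\item For any $\alpha\in\mathbb C$, the substitution $f_0=\xi$, $Q=q^\alpha$, $T=T_0\ep^3$, $x=\ep u$ gives a continuous limit of $\varphi$ to
\begin{equation}\label{eq:D7sys}
su'=-u(2p+u+\alpha),\qquad sp'=u(p+\alpha)+s/u .
\end{equation}
Eliminating $p$ gives $(s\partial_s)^2\log u=u^2-\alpha u-2s/u$, which is \eqref{eq:D7}.
\item The substitution $f_0=-\xi$, $Q=1$, $T=T_0\ep^4$, $x=\ep^2u$ gives a continuous limit of $\varphi$ to
\begin{equation}\label{eq:D8sys}
su'=-2up,\qquad sp'=-2u+s/u .
\end{equation}
Eliminating $p$ gives $(s\partial_s)^2\log u=4u-2s/u$, which is $\Pain{III}(D_8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The mapping.} In both cases $h=T_0f_0(1-q)$, so $h/s=\ep f_0/(1-f_0)+O(\ep^2)$. Dividing the equations \eqref{eq:varphi} in pairs, we get the exact relations
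\begin{equation}\label{eq:ratio}
\frac{1+\ep\bar p}{1+\ep p}=\frac{\bar f}{qf}
=\left(1+\frac{x\,\big(q\xi(1-x)-\tilde f\big)}{(1-x)(1-\tilde f-q\xi x)}\right)\left(1+\frac{T\tilde f}{x-T}\right),
\qquad \frac{\bar u}{u}=1+\frac{\tilde f-\bar f}{1-\tilde f}.
\end{equation}
In case (i), $\tilde f=q\xi(1-\ep(p+u+\alpha))+O(\ep^2)$. Hence $q\xi(1-x)-\tilde f=\ep\xi(p+\alpha)+O(\ep^2)$, and
\[
\bar p-p=\frac hs\Big(u(p+\alpha)+\frac su\Big)+O(\ep^2),\qquad
\bar u-u=-\frac hs\,u(2p+u+\alpha)+O(\ep^2).
\]
In case (ii), $\tilde f=qf_0(1-\ep p)+O(\ep^2)$. Hence $q\xi(1-x)-\tilde f=-2f_0+O(\ep)$, and
\[
\bar p-p=\frac hs\Big(-2u+\frac su\Big)+O(\ep^2),\qquad \bar u-u=-\frac hs\,2up+O(\ep^2).
\]
The errors are locally uniform in $(s,u,p)$ for $u\ne0$.

\emph{The surfaces.} We blow up $\mathbb P^1\times\mathbb P^1$ with the coordinates $(u,p)$. The points $(T,0)$, $(0,1)$, and the cascade at $(0,\infty)$ in \eqref{eq:points} lie on the curve
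\[
x=T\frac{(1-f)(\kappa f-f_0^3)}{(f-f_0)^3},\qquad\text{that is,}\qquad
u=\frac{T_0}{p^3}\,(1-f_0-\ep f_0p)\Big(qQp+\frac{qQ-1}{\ep}\Big).
\]
The right side is a polynomial in $1/p$ that is holomorphic at $\ep=0$. The four points have $1/p=-\ep$, $\ep f_0/(1-f_0)$, $0$, $0$. They merge into a cascade of length $4$ along $u=s(p^{-2}-(1+\alpha)p^{-3})$, where $\alpha=0$ in case (ii).

In case (i), the point $(1,0)$ and the cascade at $(\infty,\infty)$ lie on $p=-u$, at $1/u=\ep,0,0$. The remaining point has $u=\infty$ and $p=(Q-1)/\ep\to-\alpha$. The limit surface has type $D_7^{(1)}$. Its three last exceptional curves have the charts
\[
\big(1/p,\ p^4u-sp^2+(1+\alpha)sp\big),\qquad \big(1/u,\ u(p+u)\big),\qquad \big(1/u,\ u(p+\alpha)\big).
\]
In case (ii), the four remaining points lie on
\[
\frac1x=\frac{\xi(\xi-f)}{(f+\xi)^2},\qquad\text{that is,}\qquad \frac1u=\frac{2+\ep p}{p^2},
\]
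at $1/p=-\ep,-\ep/2,0,0$. The limit surface has type $D_8^{(1)}$. Its two charts are the first one above and $(1/p,\ p^4/u-2p^2)$.

Substitution shows that \eqref{eq:D7sys} and \eqref{eq:D8sys} are regular in the respective charts and transversal to the exceptional curves. So the limit surfaces are the Sakai surfaces of these systems.
\end{proof}

\subsection{Degenerating to the $E_7^{(1)}$ Surfaces}

\begin{lemma}\label{lem:II}
For any $\theta\in\mathbb C$, the substitution
\[
q=e^{2\ep^3},\quad \xi=-3e^{2\ep^2s},\quad Q=-\tfrac19,\quad T=q^{-\theta},\qquad f=\ep^2p,\quad x=1+\ep^2p\,(1+2\ep u)
\]
gives a continuous limit of $\varphi$, with $h=\ep$, to
\begin{equation}\label{eq:II}
u'=p-u^2-\tfrac s2,\qquad p'=2up+\theta ,\qquad\text{that is,}\qquad u''=2u^3+su+\theta-\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The mapping.} Put $g=(x-1)/f=1+2\ep u$, $A=f-\kappa(x-T)/x$, and $B=1-\kappa Tg/x$. Then $\tilde f=-\kappa g(x-T)/x$ and $1-T\bar y=(x-T)B/x$, so \eqref{eq:varphi} becomes
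\[
\bar y=1-\frac{gA}{x},\qquad \bar f=\frac{qAB}{x(\bar y-q\xi)},\qquad
\bar g=\frac1{\bar y}\left(\frac{g(\bar y-q\xi)}{qB}-1\right).
\]
From $\kappa=-1-4\ep^2s+O(\ep^3)$ and $1-T=2\theta\ep^3+O(\ep^6)$ we find
\begin{align*}
A&=2\ep^2\big(p+\ep(up+\theta)\big)+O(\ep^4),& B&=2+2\ep u+\ep^2(4s-p)+O(\ep^3),\\
\bar y&=1-2\ep^2p+O(\ep^3),& \bar y-q\xi&=4+\ep^2(6s-2p)+O(\ep^3).
\end{align*}
Hence $\bar f=\ep^2(p+\ep(2up+\theta))+O(\ep^4)$ and $\bar g=g+\ep^2(2p-2u^2-s)+O(\ep^3)$, as required.

\emph{The surfaces.} The passage from $(x,f)$ to $(g,f)$ blows up the base points $(1,0)$ and $(\infty,\infty)$ and contracts the lines $f=0$ and $f=\infty$. So $\X_\bb$ is also the blowup of $\mathbb P^1\times\mathbb P^1$, with the coordinates $(g,f)$, at
\[
(\infty,0)\leftarrow(gf=T-1),\qquad(-1,1),\qquad(\infty,\xi Q),\qquad(-1/\xi,\infty),
\]
and at a cascade of length $3$ at $(0,\infty)$ along $f=-1/g+\kappa T$. In the coordinates $(u,p)$ the first cascade is given by $up=(T-1)/(2\ep^3)\to-\theta$. The other six points lie on the curve
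\[
g(\xi g+1)f=\xi^2Qg^2+(\kappa T-\xi)g-1+\frac{2\xi^2Q(1-qT)\,g^2}{g-1}.
\]
Put $\zeta=1/u=2\ep/(g-1)$ and multiply this equation by $\zeta^2/\ep^2$. It becomes
\[
(\zeta+2\ep)\big((\xi+1)\zeta+2\ep\xi\big)\,p=-4-2s\zeta^2+2(1-\theta)\zeta^3+O(\ep),
\]
where the right side is a cubic in $\zeta$ with coefficients holomorphic in $(s,\ep)$. Thus $1/p$ is holomorphic near $\zeta=\ep=0$. The six points have $\zeta=-\ep$, $0$, $-2\ep\xi/(1+\xi)$, and $-2\ep$ three times. They merge into a cascade of length $6$ along $p=2u^2+s+(\theta-1)/u$. The resulting charts
\[
\big(1/u,\ u(up+\theta)\big),\qquad \big(1/u,\ u^2(p-2u^2-s)+(1-\theta)u\big)
\]
are the two usual charts at the poles of \eqref{eq:II}, so the limit is its Sakai surface.
\end{proof}

\subsection{Degenerating to the $E_8^{(1)}$ Surfaces}\label{sub:E8}

Here we magnify the cusp of an invariant curve of the autonomous mapping. The idea is that of Argyres--Douglas scaling \cite{AD}, which was applied to a $q$-Painlev\'e equation in \cite{BGMT}. It lets us treat all translations at once, without their explicit formulas.

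\begin{lemma}\label{lem:I}
Every non-trivial translation $\tau$ has a continuous limit to $\Pain{I}$.
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant cuspidal cubic.} For $q=1$ the anti-canonical pencil consists of the level curves of
\[
I=f+\frac{\kappa(1-x)(x-T)}{xf}+\xi x+\frac{\kappa T}{x}
=\frac{y-\xi}{y}\,f+\frac{\kappa(y-1)(1-Ty)}{yf}+\frac{\xi+\kappa}{y}.
\]
These two expressions show that each of \eqref{eq:varphi} and \eqref{eq:psi} is a product of two involutions that preserve $I$ and change the sign of $\omega$. So $\varphi$ and $\psi$ preserve $\omega$ and every member of the pencil. The same is then true of their conjugates, and these generate all translations.

Take $\bb_0=(1,5,\frac7{25},\frac{27}7)$, so that $\kappa=7$. No root variable equals $1$ there, by \eqref{eq:rootvars}. Hence every element of the symmetry group acts by isomorphisms near $\bb_0$. The level curve $I=28$ is the plane cubic
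\[
C:\quad xf^2+(5x^2-28x+27)f-(7x^2-34x+27)=0 .
\]
Its discriminant in $f$ is $(x-3)^3(25x-27)$, so $C$ is irreducible and has a cusp at $(x,f)=(3,2)$. Fix a projective change of coordinates $(x,f)\mapsto(X,Y)$ that takes $C$ to $Y^2=X^3$. In the chart $\zeta=X/Y$, $\eta=1/Y$, the smooth part of $C$ is the graph $\eta=\zeta^3$.

\emph{Step 2: the action near the cusp.} At $\bb_0$ a translation $\tau$ fixes the cusp and acts on $C$ by $\zeta\mapsto\mu\zeta+c$. Give $X$ and $Y$ the weights $2$ and $3$. The terms of weight less than $6$ in a holomorphic germ are determined by its restriction to $C$, where $X=\zeta^{-2}$ and $Y=\zeta^{-3}$. So the leading terms of $\tau$ are $\mu^{-2}X$ and $\mu^{-3}Y$. Invariance of $\omega$ gives $\mu^5=1$, and invariance of $I$ gives $\mu^6=1$. Thus $\mu=1$, and
\begin{equation}\label{eq:cusp}
\bar X=X-2cY+(\text{weight}\ge4),\qquad \bar Y=Y-3cX^2+(\text{weight}\ge5).
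\end{equation}
The number $c=c(\tau)$ is additive in $\tau$. Differentiating \eqref{eq:varphi} and \eqref{eq:psi} at the cusp, in the coordinates $(\log x,\log f)$, we get
\[
d\varphi=\begin{pmatrix}5/2&1\\-9/4&-1/2\end{pmatrix},\qquad
d\psi=\begin{pmatrix}3&4/3\\-3&-1\end{pmatrix}.
\]
These matrices differ from each other and from the identity. So $c(\psi)\ne0$ and $c(\phi)=c(\varphi)-c(\psi)\neq0$. The rational span of the Weyl conjugates of a non-trivial translation contains the $A_2$ or the $A_1$ summand, and hence contains $\phi$ or $\psi$. Therefore $c$ is non-zero on one of these conjugates. Conjugation carries continuous limits near $\bb_0$ to continuous limits, so we may assume that $c=c(\tau)\ne0$.

\emph{Step 3: the mapping.} Suppose that $\tau$ multiplies $\xi,Q,T$ by $q^{l_1},q^{l_2},q^{l_3}$. Put
\[
q=e^{\ep^5},\qquad(\xi,Q,T)=\Big(5e^{l_1\ep^4s},\ \tfrac7{25}e^{l_2\ep^4s},\ \tfrac{27}7e^{l_3\ep^4s}\Big),\qquad X=\ep^2u,\quad Y=\ep^3p .
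\]
Then $h=\ep$. The map $\tau$ is holomorphic in $(X,Y,\bb)$, and $\bb-\bb_0$ is $\ep^4s$ times a constant vector, up to $O(\ep^5)$. So \eqref{eq:cusp} gives \eqref{eq:exp} for the system
\begin{equation}\label{eq:I}
u'=-2cp,\qquad p'=-c(3u^2+k_1s),
\end{equation}
with some constant $k_1$. We show in Step 5 that $k_1\ne0$.

\emph{Step 4: the surfaces.} Since $(\infty,\infty)$ is a base point, $\X_\bb$ is a blowup of the projective plane with the affine coordinates $(x,f)$. There are nine points, in cascades of lengths $1,1,1,1,2,3$, and at $\bb_0$ they lie along the smooth part of $C$. For $\bb$ near $\bb_0$, Hermite interpolation places them on a curve
\[
\eta=G(\zeta)=\sum_{j=0}^8G_j(\bb)\zeta^j,\qquad G|_{\bb_0}=\zeta^3,
\]
at $\zeta=\zeta_1(\bb),\dots,\zeta_9(\bb)$, where all $G_j$ and $\zeta_i$ are holomorphic. We claim that
\begin{equation}\label{eq:G8}
G_8=k_3(q-1)+O(|\bb-\bb_0|^2),\qquad k_3\neq0 .
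\end{equation}
The nine points impose nine linear conditions on cubics, and the cubic $xf$ always satisfies them. We compute the determinant of these conditions, on cubics modulo $xf$, in two ways.

First, by \eqref{eq:points}, the eight conditions other than the one for $xf=-\kappa T$ leave only the multiples of
\[
xf^2+\xi x^2f+\xi^2Q\big(Tf+(1-x)(x-T)\big).
\]
The ninth condition takes the value $\xi^2QT(1-q)$ on this cubic. So the determinant is $q-1$ times a non-vanishing holomorphic function.

Second, the conditions say that the restriction of a cubic to $\eta=G(\zeta)$ is zero in $\mathbb C[\zeta]/\prod_i(\zeta-\zeta_i)$. Use the basis $1,\zeta,\dots,\zeta^8$ of this space, and the cubics
\[
1,\quad\zeta,\quad\zeta^2,\quad\zeta^3,\quad\zeta\eta,\quad\zeta^2\eta,\quad\eta^2,\quad\zeta\eta^2,\quad\eta-\zeta^3 .
\]
At $\bb_0$ the matrix of their restrictions is $\operatorname{diag}(1,\dots,1,0)$. Since $C$ differs from the cubic $xf$, they form a basis modulo $xf$. The last diagonal entry equals $G_8$ for every $\bb$, so the determinant is $G_8+O(|\bb-\bb_0|^2)$. This proves \eqref{eq:G8}.

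Now pass to the plane with the affine coordinates $(u,p)$ and put $z=u/p=\ep\zeta$. The curve becomes $1/p=\sum_jG_j\ep^{3-j}z^j$, and the nine points have $z=\ep\zeta_i$. We have $G-\zeta^3=O(\ep^4)$, $G_7=k_2s\ep^4+O(\ep^5)$ for some constant $k_2$, and $G_8=k_3\ep^5+O(\ep^8)$. So the family extends smoothly to $\ep=0$, where it has a cascade of length $9$ along
\[
1/p=z^3+k_2sz^7+k_3z^8 .
\]
This is a generalized Halphen surface of type $E_8^{(1)}$. In particular, $\delta$ is nef on it.

\emph{Step 5: matching the two limits.} Near the last exceptional curve $\{z=0\}$ we can use the coordinates $z$ and $W=p^2-u^3-k_2su-k_3/z$. There $u=z^{-2}+O(z^2)$ and $p=z^{-3}+O(z)$, and \eqref{eq:I} gives
\[
z'=c+O(z^4),\qquad W'=2c(k_2-k_1)s\,z^{-3}+(ck_3-k_2)z^{-2}+O(z).
\]
This curve is a $(-1)$-curve, so it is not orthogonal to $\delta$. By Lemma~\ref{lem:reg} the vector field is regular at its generic point, and hence $k_1=k_2=ck_3\ne0$. Thus \eqref{eq:I} reads $u''=6c^2u^2+2c^2k_1s$, which is $\Pain{I}$ up to scaling. It is regular in the chart $(z,W)$ and transversal to $z=0$, so the limit surface is its Sakai surface.
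\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:all}]
The existence statements are Lemmas~\ref{lem:D}, \ref{lem:II}, and \ref{lem:I}. Conversely, let a non-trivial translation have a limit to $\mathrm P$. By Lemma~\ref{lem:obs}, $\Lambda/\mathbb Z\delta$ embeds isometrically into the kernel of $\lambda$ in the root lattice $A_2+A_1$. This kernel has rank $2$, which excludes $\Pain{V}$ and $\Pain{VI}$.

The vectors of squared length $2$ in $A_2+A_1$ are the classes of $\pm\alpha_0,\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$. If the kernel contains $A_2$, then $\lambda_0=\lambda_1=\lambda_2=0$, and the translation is a power of $\psi$. If it contains $A_1+A_1$, then $\lambda_3$ and one of $\lambda_0,\lambda_1,\lambda_2$ vanish, and the translation is conjugate to a power of $\phi$. For $\varphi^k$ with $k\ne0$ we have $\lambda=(0,k,-k,-k,k)$, so neither case occurs.
\end{proof}

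\section{The Solution Given by the Recurrence Coefficients}\label{sec:poly}

Let $\alpha>0$. Denote by $\Delta_n=\Delta_n(\alpha,t)$ the $n\times n$ Hankel determinant of the moments of \eqref{eq:weight}, and put $\Delta_n^\pm=\Delta_n(\alpha\pm1,t)$. The determinant formula for $P_n$ gives
\[
h_n=\frac{\Delta_{n+1}}{\Delta_n},\qquad P_n(0)=(-1)^n\frac{\Delta_n^+}{\Delta_n},\qquad
\int_0^\infty P_n(z)w(z)\frac{dz}z=(-1)^n\frac{\Delta_{n+1}^-}{\Delta_n}.
\]
By orthogonality, the second polynomial in the definitions of $R_n$ and $r_n$ can be replaced by its value at $0$. With the Desnanot--Jacobi identity $\Delta^+_n\Delta^-_n-\Delta_n^2=\Delta^+_{n-1}\Delta^-_{n+1}$, this gives
\begin{equation}\label{eq:hankel}
x_n=(1-q)q^{n}Q\,\frac{\Delta_n\Delta_{n+1}}{\Delta_n^+\Delta_{n+1}^-},\qquad
y_n=q^n\frac{\Delta_n^+\Delta_n^-}{\Delta_n^2},\qquad
y_n-q^n=q^n\frac{\Delta_{n-1}^+\Delta_{n+1}^-}{\Delta_n^2}.
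\end{equation}
At $t=0$ we have $w(qz)=Q(1+(1-q)z)w(z)$. Integrating against $dz/z$ gives $x_0=1-Q$. Since $y_0=1$, the recurrence \eqref{eq:rec} then gives
\begin{equation}\label{eq:t0}
x_n|_{t=0}=1-Q,\qquad y_n|_{t=0}=\frac{1-q^nQ}{1-Q}.
\end{equation}

\subsection{Shifting the Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(i)]
Put $f_n=1-x_ny_n$ and $\tilde f_n=1-x_ny_{n+1}$. All quantities are analytic in $t>0$ and continuous at $t=0$, where $f_n=q^nQ$. So we may assume that no $f_n$ vanishes. For the remaining $t$, the equations hold by continuity once their denominators are cleared.

Let a hat denote the shift $\alpha\mapsto\alpha+1$. From \eqref{eq:hankel},
\begin{equation}\label{eq:qd}
\hat x_n\hat y_n=x_ny_{n+1},\qquad \hat x_{n-1}(\hat y_n-q^n)=x_n(y_n-q^n).
\end{equation}
The first identity says that $\hat f_n=\tilde f_n$, which is the first half of $\psi$. It also reduces the second half \eqref{eq:psi} to
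\begin{equation}\label{eq:claim}
T\hat y_n=x_n\Big(1-\frac{\tilde f_n}{q^{n+1}Q}\Big).
\end{equation}
For $n=0$ this holds because $\hat y_0=1$ and, by \eqref{eq:rec}, $\tilde f_0=qQ(x_0-T)/x_0$. Assume it for $n-1$, and write $x,y,f,\xi$ for $x_n,y_n,f_n,q^n$. Using \eqref{eq:qd}, then the first equation in \eqref{eq:rec}, and then $f=1-xy$, we get
\begin{align*}
T\hat y_n&=T\xi+\frac{x(y-\xi)}{y}\Big(1-\frac{\tilde f_{n-1}}{\xi Q}\Big)\\
&=x+\xi\Big(T-\frac xy-\frac{x(y-1)(1-Ty)}{yf}\Big)=x-\xi\,\frac{(1-x)(x-T)}{f}.
\end{align*}
By the second equation in \eqref{eq:rec}, this is \eqref{eq:claim}. The statement about $\phi=\varphi\circ\psi^{-1}$ follows.
\end{proof}

\subsection{Passing to the Limit}

The Bessel process has finitely many points near $0$, and $K_\nu(z,z)=O(z^{-1/2})$ at infinity. So $\sum_j1/z_j$ is finite almost surely, and $F_\nu$ is positive and continuous.

\begin{lemma}\label{lem:bessel}
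Let $\nu>-1$, $n\to\infty$, $q\to1^-$, and $t[n]\to s$. Then $\Delta_n(\nu,t)/\Delta_n(\nu,0)\to F_\nu(s)$.
\end{lemma}

\begin{proof}
Note that $[n]\to\infty$. Let $w_\nu$ be the weight with $\alpha=\nu$ and $t=0$, and let $z_1/[n],\dots,z_n/[n]$ be the points of its orthogonal polynomial ensemble. By Heine's formula the ratio equals $\mathbb E\prod_j\rho(z_j)$, where $\rho(z)=1/((q-1)t[n]/z;q)_\infty$. We have $e^{-t[n]/z}\le\rho(z)\le1$ and $\rho(z)\to e^{-s/z}$.

\emph{The kernel.} By \cite{Moak}, see also \cite[Section 14.21]{KLS}, the orthonormal polynomials for $w_\nu$ are $\pm(q^kc_k(\nu)/m_0)^{1/2}\ell_k$, where
\[
\ell_k(z)=\sum_{j=0}^k(-z)^jq^{j(j+\nu)}\prod_{i=1}^j\frac{[k+1-i]}{[i][\nu+i]},\qquad
c_k(\nu)=\prod_{i=1}^k\frac{[\nu+i]}{[i]},\qquad m_0=\int_0^\infty w_\nu\,dz\to\Gamma(\nu+1).
\]
Fix $M>0$. Uniformly in $k<n$ and $0\leq z\le M$,
\[
\ell_k(z/[n])-{}_0F_1\big(\nu+1;-z[k]/[n]\big)\to0 .
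\]
Indeed, this holds for each term because $0\le[k]-[k+1-i]\le i$. The terms are bounded by $M^j/\prod_{i\le j}[i][\nu+i]$, which is uniformly summable for $q$ close to $1$.

Next, $\sum_{k\le m}q^kc_k(\nu)=c_m(\nu+1)$, and the log-convexity of the $q$-gamma function gives
\[
[m]^{\nu+1}\le\Gamma_q(\nu+2)\,c_m(\nu+1)=\frac{\Gamma_q(m+\nu+2)}{\Gamma_q(m+1)}\le([m]+\nu+2)^{\nu+1}.
\]
Hence the measure with masses $[n]^{-\nu-1}q^kc_k(\nu)$ at the points $[k]/[n]$, $k<n$, converges weakly to $r^\nu dr/\Gamma(\nu+1)$ on $[0,1]$. Since ${}_0F_1(\nu+1;-z)=\Gamma(\nu+1)z^{-\nu/2}J_\nu(2\sqrt z)$, the correlation kernel of the points $z_j$ equals
\[
K_\nu(z,z')+(zz')^{\nu/2}\,o(1)
\]
uniformly on $(0,M]^2$. By Hadamard's inequality we can pass to the limit in the Fredholm series for $\mathbb E\prod_{z_j\le M}\rho(z_j)$. This limit tends to $F_\nu(s)$ as $M\to\infty$.

\emph{The tail.} Omitting the points $z_j>M$ changes the expectation by at most $t[n]E_M$, where $E_M=\mathbb E\sum_{z_j>M}1/z_j$. It remains to show that $\limsup E_M\to0$ as $M\to\infty$. For $\nu>0$, orthogonality and \eqref{eq:t0} give $h_k^{-1}\int P_k^2w_\nu\,dz/z=R_k=q^{k+\nu}/[\nu]$. Therefore
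\[
\mathbb E\sum_j\frac1{z_j}=\frac{q^\nu}{[\nu]}\to\frac1\nu=2\int_0^\infty J_\nu(z)^2\frac{dz}z=\int_0^\infty K_\nu(z,z)\frac{dz}z .
\]
Subtracting the contribution of $(0,M]$, we get $E_M\to\int_M^\infty K_\nu(z,z)\,dz/z$, which is enough.

For $\nu\le0$, the span of $z^k\sqrt{w_\nu}$, $k<n$, contains the span of $z^k\sqrt{w_{\nu+2}}$, $k<n-1$, with codimension one. So the two one-point densities differ by a probability density. Hence $E_M$ exceeds the corresponding quantity for $(\nu+2,n-1)$, taken in the same scaling, by at most $1/M$. Since $[n-1]/[n]\to1$, the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii)]
Divide the first two formulas in \eqref{eq:hankel} by their values \eqref{eq:t0} at $t=0$. Lemma~\ref{lem:bessel}, applied with $\nu=\alpha$ and $\nu=\alpha\pm1$, gives the two limits.

To obtain the equation, fix a compact interval $J\subset(0,\infty)$ and take $T_0>\max J$. Use the substitution of Lemma~\ref{lem:D}(i) with $\ep>0$ and $\xi=q^n$, and consider the indices $n$ for which $s_n=T_0(1-q^n)\in J$. Their number is of order $1/\ep$, and $t[n]=s_n(1+O(\ep))$. The limits just proved hold along every sequence. So $u_n-u(s_n)\to0$ and $\ep p_n=f_n/q^n-1\to0$, uniformly in these $n$. The exact relations \eqref{eq:ratio} now give
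\[
p_{n+1}-p_n=O\big(\ep(1+|p_n|)\big),\qquad
\log\frac{u_{n+1}}{u_n}=-\ep p_n\Big(\frac{2q^n}{1-q^n}+o(1)\Big)+O(\ep).
\]
By the first estimate, the ratios $(1+|p_n|)/(1+|p_m|)$ are bounded. Suppose that $\max_n|p_n|\to\infty$ along a sequence $\ep\to0$. Then $\min_n|p_n|\to\infty$, and all $p_n$ have the same sign. The sum of the second estimate over $n$ is then unbounded, although $\log u_n$ is bounded. This contradiction shows that the $p_n$ are bounded.

The expansions in Lemma~\ref{lem:D}(i) therefore hold uniformly along $(u_n,p_n)$. The piecewise linear interpolants of these sequences are uniformly Lipschitz on $J$, and the limit of any convergent subsequence solves \eqref{eq:D7sys}. Its first component is $u$, so $u$ solves \eqref{eq:D7}.
\end{proof}

\section{Conclusions}

The $q$-Laguerre recurrence has continuous limits to exactly four of the eight differential Painlev\'e equations. The choice is made on the Picard lattice. The kernel of its translation vector contains only one pair of roots, and this rules out the limits $\Pain{III}(D_6)$ and $\Pain{IV}$ of its two factors. Our non-existence statements refer to Definition~\ref{def:limit} and make no claim about formal substitutions that do not come from a degeneration of the surfaces.

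The weight itself realizes the limit to $\Pain{III}(D_7)$. The limits to $\Pain{II}$ and $\Pain{I}$ were taken at $\xi=-3$ and $\xi=5$, outside the range $0<\xi\le1$ of the weight. The proofs of Lemmas~\ref{lem:reg} and \ref{lem:obs} use nothing specific to the type $A_5^{(1)}$, and it is natural to ask for which other translations and surface families the lattice condition is also sufficient.

\end{document}
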